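\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Sym}[1]{\mathrm S_{#1}}
\newcommand{\Dih}[1]{\mathrm D_{#1}}
\newcommand{\Ex}{\mathrm E}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Counting geometric crystal classes and finite linear groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We prove an asymptotic formula for the number of $n$-dimensional geometric crystal classes, that is, of conjugacy classes of finite subgroups of $\GL_n(\Q)$. Almost all of these groups are metabelian but not nilpotent. For an arbitrary number field $K$, we show that $\GL_n(K)$ has $2^{(c_K+o(1))n^2}$ classes of finite subgroups, where $c_K$ is given explicitly in terms of the cyclotomic extensions of $K$.
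\end{abstract}

\section{Introduction}

Let $K$ be a number field. The finite subgroups of $\GL_n(K)$ have bounded order and therefore fall into finitely many conjugacy classes; we denote the number of these classes by $\kappa_K(n)$. For $K=\Q$, they are the \textbf{geometric crystal classes}, the types of point groups of $n$-dimensional crystals. We refer to \cite{BBNWZ} for the crystallographic background.

\paragraph{Enumerations in crystallography.}
For $n=1,\dots,5$, we have $\kappa_\Q(n)=2,10,32,227,955$, and Plesken and Schulz \cite{PS} carried the enumeration to dimension six. Much less is known about large $n$. Buser \cite{Bus} bounded the number of space groups, and hence $\kappa_\Q(n)$, by a doubly exponential function. In the other direction, classes of diagonal groups correspond to binary codes up to equivalence, and Wild \cite{Wil} determined their asymptotic number, which is of the order of $2^{n^2/4}/n!$. We know of no published determination of even the leading term of $\log\kappa_K(n)$ for any $K$.

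\paragraph{Previous work: subgroups of symmetric groups.}
Pyber \cite{Pyb} showed that $\Sym n$ has $2^{O(n^2)}$ subgroups and conjectured that the true number is $2^{n^2/16+o(n^2)}$. Roney-Dougal and Tracey \cite{RT} proved this conjecture. Applied to the signed permutation matrices inside $\Sym{2n}$, their theorem shows that $\GL_n(\Q)$ has $2^{n^2/4+o(n^2)}$ classes of finite monomial groups. They also showed that, for infinitely many $n$, the proportion of nilpotent subgroups of $\Sym n$ is bounded away from $1$.

\paragraph{Results.}
Theorem~\ref{thm:Q} is the asymptotic formula
\[
\kappa_\Q(n)\sim s_na_n,\qquad\text{where}\quad\sum_{n\ge0}a_nx^n=\exp\Bigl(x+x^2+\frac{x^4}{72}\Bigr)
\]
and $s_n$ is the number of subspaces of $\F_2^n$. In particular, $\log_2\kappa_\Q(n)=\frac14n^2-\frac14n\log_2n+O(n)$. The proof identifies the typical finite subgroup of $\GL_n(\Q)$, see Corollary~\ref{cor:typical}.

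For every number field $K$, Theorem~\ref{thm:K} gives $\log_2\kappa_K(n)\sim c_Kn^2$. Here $c_K$ is the largest of the numbers $\frac14(\log_2m)/|K(\zeta_m):K|^2$ $(m\ge2)$ and, if $\sqrt{-1}\in K$, the number $\frac9{16}$.

We first reduce the enumeration to abelian sections (\S\ref{s:red}) and bound these (\S\ref{s:K}). Over $\Q$, we then describe the nearly extremal sections (\S\ref{s:gap}) and count the groups close to them (\S\ref{s:Q}). We depend on the classification of finite simple groups through Theorem~\ref{thm:cited} and Lemma~\ref{lem:factor}.

\subsection*{\itshape Notation}
Logarithms are to base $2$, and $\zeta_m$ is a primitive $m$th root of unity. Apart from general linear and semilinear groups, all groups are finite. We write $G'$ and $\Phi(G)$ for the derived and Frattini subgroups of $G$, and $\Dih m$ for the dihedral group of order $m$. For nilpotent $Y$, we let $Y_p$ be its Sylow $p$-subgroup and $Y_{2'}$ its odd part. Implied constants may depend on $K$.

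\section{Background}

We gather the facts that we use from the literature.

\paragraph{Linear groups.}
Let $G\le\GL_n(K)$ and $N=n|K:\Q|$. By Minkowski's theorems, $|G|\le2^{O(n\log 2n)}$, no prime divisor of $|G|$ exceeds $N+1$, and $G$ embeds in $\GL_N(\F_p)$ for every odd $p$. If $G$ is solvable, then $|G:\mathrm O_p(G)|\le p^{9N/4}$ for odd $p$ by the P\'alfy--Wolf theorem \cite{MW}. Using $p=3,5$, we find $c=c(K)$ such that
\begin{equation}\label{eq:solv}
|G|\le2^{cn}\quad\text{for all solvable }G\le\GL_n(K).
\end{equation}

Write $K^n=V_1\oplus V_2\oplus\dotsb$ with each $V_j$ irreducible for $G$. The groups induced on the $V_j$ are the \textbf{constituents} of $G$. For $H\trianglelefteq G$, let $H_{(j)}$ be the group induced on $V_j$ by the elements of $H$ that act trivially on $V_1,\dots,V_{j-1}$. If $M\le H$ are both normal in $G$, then
\begin{equation}\label{eq:filt}
H/M\text{ has a normal series with factors }H_{(j)}/M_{(j)}.
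\end{equation}

\paragraph{Supplements and coinvariants.}
Let $G\to Q$ be onto and let $U\le G$ be minimal subject to mapping onto $Q$. The kernel of $U\to Q$ lies in $\Phi(U)$. Thus, if $Q$ is nilpotent or solvable, then so is $U$.

Suppose that $G$ acts on an abelian group $X$ and transitively permutes the $h>1$ factors of a direct decomposition of $X$. Some $g\in G$ fixes no factor. For each invariant $B\le X$, we have $|B:[B,g]|=|C_B(g)|$ and hence
\begin{equation}\label{eq:coinv}
|B:[B,G]|\le|X|^{1/2},\qquad\text{and }|B:[B,G]|\le|X|^{1/p}\text{ if $G$ is a $p$-group}.
\end{equation}

\paragraph{Generation and enumeration.}
We need the following estimates.

\begin{thm}\label{thm:cited}\
\begin{enumerate}
\item \textup{\cite{KP}} An abelian $p$-section of $\Sym h$ has order at most $p^{h/p}$.
\item \textup{\cite{HR}} A subnormal subgroup of a finite primitive subgroup of $\GL_d(K)$ can be generated by at most $2\log d+1$ elements.
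\item \textup{\cite{LMM}} A finite irreducible subgroup of $\GL_d(\Q)$, $d\ge2$, can be generated by $O(d/\sqrt{\log d})$ elements.
\item \textup{\cite{JP}} $\GL_d(\F_p)$ has at most $p^{O(rd)}$ conjugacy classes of $r$-generated irreducible subgroups.
\item \textup{\cite{Pyb}} $\Sym h$ has at most $2^{O(h)}$ conjugacy classes of maximal solvable subgroups.
\end{enumerate}
\end{thm}

\paragraph{Almost normal and almost central subgroups.}
For $A\le G$, let $\Pr(A,G)$ be the probability that random elements of $A$ and $G$ commute.

\begin{thm}\label{thm:almost}
For each $m$, there is $m'$ such that the following hold.
\begin{enumerate}
\item \textup{\cite{Sch,BL}} If $H\le G$ and $|H:H\cap H^g|\le m$ for all $g\in G$, then there is $N\trianglelefteq G$ such that $H\cap N$ has index at most $m'$ in both $H$ and $N$.
\item \textup{\cite{DS}} If $\Pr(A,G)\ge1/m$, then there are $T\trianglelefteq G$ and $B\le A$ such that $|G:T|$, $|A:B|$, and $|[T,B]|$ are at most $m'$.
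\end{enumerate}
\end{thm}
The case $A=G$ of (ii) is due to P.~M.~Neumann.

\paragraph{Characters of $p$-groups.}
Let $\chi$ be an irreducible complex character of a $p$-group. By Roquette's theorem \cite{Roq}, $\chi$ is induced from a character $\theta$ of a subgroup $U$ such that $\Q(\theta)=\Q(\chi)$ and all abelian normal subgroups of $U/\ker\theta$ are cyclic. A $p$-group with the latter property is cyclic, dihedral, semidihedral, or generalised quaternion. In the non-cyclic cases, $p=2$ and $\theta$ is induced from a linear character with values in $\Q(\theta,\zeta_4)$.

\paragraph{Abelian groups.}
Let $Y$ be a finite module over $\Z$ or $\F_2[x]$. For a prime element $\pi$ with residue field of size $q$, let $r_{\pi,l}$ be the dimension of $\pi^{l-1}Y/\pi^lY$ over that field. Then $|\End Y|=\prod_{\pi,l}q^{r_{\pi,l}^2}$. By Birkhoff's formula (see \cite{But}), there are at most $\prod4q^{u_{\pi,l}(r_{\pi,l}-u_{\pi,l})}$ submodules with invariants $u_{\pi,l}$, the product being over the pairs with $r_{\pi,l}>0$. Therefore,
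\begin{equation}\label{eq:birk}
Y\text{ has at most }|Y|^3|\End Y|^{1/4}\text{ submodules}.
\end{equation}
In particular, an endomorphism of $\F_2^r$ whose eigenspaces over $\bar\F_2$ have dimension at most $u$ leaves at most $2^{ru/4+3r}$ subspaces invariant. The formula for Gaussian coefficients gives $s_n\le8\cdot2^{n^2/4}$ and
\[
s_n\sim2^{n^2/4}\sum_{j\in\Z+n/2}2^{-j^2}\prod_{i\ge1}(1-2^{-i})^{-1}.
\]

For an abelian group $Y$, put $\nm Y=(\log|\End Y|)^{1/2}$, the Euclidean length of the vector $(r_{p,l}\sqrt{\log p})_{p,l}$. For $X\le Y$, we have $|\End Y|\le|\End(X\oplus Y/X)|$ and thus $\nm Y\le\nm X+\nm{Y/X}$. If $Y$ has rank $r$, then $\nm Y^2\le r\log|Y|$.

\section{Reduction to abelian sections}\label{s:red}

The aim of this section is the following.

\begin{thm}\label{thm:red}
Let $\varepsilon>0$. There is an integer $t$ and, for each large $n$, a set of at most $2^{\varepsilon n^2}$ triples $N\le C\le F$ of finite subgroups of $\GL_n(K)$ with these properties.
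\begin{enumerate}
\item $N$ and $C$ are normal in $F$, the group $C/N$ is abelian, and $|F:C|\le t$.
\item Each finite subgroup of $\GL_n(K)$ is conjugate to a subgroup of index at most $t$ in a group $G^+$ which satisfies $N\le G^+\le F=G^+C$ for one of the triples.
\end{enumerate}
\end{thm}

We call an object \textbf{cheap} if there are $2^{o(n^2)}$ possibilities for it once the objects preceding it are known. Inside a known finite subgroup $\Omega$ of $\GL_n(K)$, any $(\log n)^{O(1)}$ elements are cheap. So are the subgroups and the overgroups of bounded index of a known subgroup, since every subgroup has at most $\log|\Omega|$ generators. In Theorem~\ref{thm:red}, the group $(G^+\cap C)/N$ is $F$-invariant. Consequently,
\begin{equation}\label{eq:triple}
\parbox{.8\textwidth}{the number of classes arising from one triple is at most $2^{o(n^2)}$ times the number of $F$-invariant subgroups of $C/N$.}
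\end{equation}

\subsection{Factorisations}

As in \cite{Pyb}, we confine most of a group to a known solvable group.

\begin{lemma}\label{lem:prim}
$\GL_d(K)$ has at most $2^{O(d\log^22d)}$ classes of finite primitive subgroups.
\end{lemma}
\begin{proof}
Let $P$ be such a group and $N=d|K:\Q|$. Fix a prime $p$ with $N+1<p\le2N+2$. Then $p\nmid|P|$. The complex constituents of $\Q^N$ are Galois conjugate, hence faithful, so each irreducible constituent modulo $p$ is faithful too. Theorem~\ref{thm:cited}(ii),(iv) leaves $p^{O(d\log2d)}$ isomorphism types for $P$. Each has at most $|P|$ irreducible $K$-representations.
\end{proof}

\begin{lemma}\label{lem:factor}
Every finite $G\le\GL_n(K)$ is a product $G=HS$, where $S$ is a solvable subgroup and $H$ is a subgroup with $O(\log^22n)$ generators.
\end{lemma}
\begin{proof}
Build a normal series $1=N_0\le N_1\le\dotsb$ of $G$ by alternately taking the solvable radical and the socle of the remaining quotient. Each socle is a direct product of, say, $m\le\log|G|$ non-abelian simple groups. By Schreier's conjecture, the next socle is a section of $\Sym m$. Since $4$ divides the order of each factor and $2^m\nmid m!$, it has fewer than $m/2$ factors. Hence $O(\log2n)$ socles occur.

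Each socle has $O(\log2m)$ generators. Indeed, take two elements which generate every factor, number the factors in binary, and restrict both elements to each set of factors on which one digit has a given value. The resulting elements generate a subgroup which projects onto each factor and each pair of factors, and is therefore the whole socle. Let $H$ be generated by lifts of all these elements.

Some solvable $S$ covers all solvable factors of the series. To see this, let $\bar S\le G/N_1$ be such a subgroup, by induction on the length of the series. Take its preimage if $N_1$ is solvable, and a minimal subgroup mapping onto $\bar S$ otherwise. As each factor is covered by $H$ or $S$, descending induction gives $G=HN_iS$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:skel}
There are $2^{o(n^2)}$ triples $(\Omega,H_0,R)$ of finite subgroups of $\GL_n(K)$, with $H_0,R\le\Omega$ and $|R|\le2^{cn}$, such that each finite subgroup is conjugate to a group $G\le\Omega$ with $G=H_0(G\cap R)$ for one of them.
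\end{lemma}
\begin{proof}
In each irreducible summand for $G$, choose a system of imprimitivity with subspaces of least dimension. Up to conjugacy, $G\le\Omega=\prod_iP_i\wr\Sym{k_i}$, where $P_i$ is the primitive group induced on such a subspace by its stabiliser in $G$. By Lemma~\ref{lem:prim}, $\Omega$ is cheap.

Call one of the chosen subspaces large if its dimension exceeds $n/\log^3n$. Let $G_1$ be the kernel of $G$ on the sum of the large subspaces, and let $G_2$ be the subgroup stabilising each of them. Then $G/G_2$ is a permutation group of degree less than $\log^3n$, while $G_2/G_1$ has a series of fewer than $\log^3n$ factors, each subnormal in some $P_i$. By Theorem~\ref{thm:cited}(ii), $G/G_1$ has $O(\log^4n)$ generators. Write $G_1=HS$ as in Lemma~\ref{lem:factor}, and let $H_0$ be generated by $H$ and lifts of these generators. Then $H_0$ is cheap and $G=H_0S$.

The group $S$ is trivial on the large subspaces. It thus lies in an $\Omega$-conjugate $R$ of a direct product of groups $U\wr T$, one for each $S$-orbit on the other subspaces. Here $U$ is a solvable subgroup of some $P_i$, of degree $d\le n/\log^3n$, and $T$ is a maximal solvable subgroup of a symmetric group. There are $2^{O(d^2\log^22d)}$ choices for one $U$, hence $2^{O(n^2/\log n)}$ for all of them. By Theorem~\ref{thm:cited}(v), $R$ is cheap, and \eqref{eq:solv} bounds its order.
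\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

\begin{lemma}\label{lem:cp}
Let $m$ be a positive integer. Suppose that, for all $j\ge1$, every $j$-generated subgroup of $G$ has order at most $m^j$. Then $\Pr(G,G)$ has a positive lower bound depending only on $m$.
\end{lemma}
\begin{proof}
Let $j=m^2+1$, choose $x_1,\dots,x_{2j}\in G$ uniformly and independently, and put $U_i=\langle x_1,\dots,x_i\rangle$. For some $i$ with $j\le i<2j$, we have $|U_{i+1}:U_i|\le m^2$. The elements $z\in U_i$ with $z^{x_{i+1}}\in U_i$ then form a subgroup of index less than $j$. It contains $z=x_a^{-1}x_b$ for some $a<b\le j$. Thus, for some fixed $a,b,i$, the event $z^{x_{i+1}}\in U_i$ has probability at least $j^{-3}$. Given $x_1,\dots,x_i$, its probability is at most $m^{2j}/|z^G|$. Since $z$ is uniformly distributed, the mean of $1/|z^G|$ is $\Pr(G,G)$. Hence $\Pr(G,G)\ge j^{-3}m^{-2j}$.
\end{proof}

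\begin{proof}[Proof of Theorem~\ref{thm:red}]
Fix $L>2c^2/\varepsilon$; ``bounded'' means bounded in terms of $L$. Let $G=H_0(G\cap R)\le\Omega$ as in Lemma~\ref{lem:skel}. Choose $r\ge0$ and $u_1,\dots,u_r\in G\cap R$ so that $H=\langle H_0,u_1,\dots,u_r\rangle$ maximises $\log|H|-Lr$. As $|G:H_0|\le|R|$, we have $r\le cn/L$, so there are at most $2^{c^2n^2/L+o(n^2)}$ possibilities for $H$. Since $G=H(G\cap R)$, maximality gives
\[
|\langle H,x_1,\dots,x_j\rangle:H|\le2^{Lj}\qquad(x_1,\dots,x_j\in G).
\]
In particular, $|H:H\cap H^g|\le2^L$ for all $g\in G$. Theorem~\ref{thm:almost}(i) yields $N_1\trianglelefteq G$ with $H\cap N_1$ of bounded index in $H$ and in $N_1$. Thus $N_1$ is cheap.

The displayed inequality shows that Lemma~\ref{lem:cp} applies to $G/N_1$ with bounded $m$. By Theorem~\ref{thm:almost}(ii) and passage to a core, there is $G_1\trianglelefteq G$ of bounded index, containing $N_1$, such that $N_1$ has bounded index in $N_2=G_1'N_1$. Again, $N_2$ is cheap.

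We now work in $N_\Omega(N_2)/N_2$ and use bars for images. Let $\hat R$ be the image of $N_R(N_2)$. As $|\bar H|$ is bounded and $G=H(G\cap R)$, the index of $\bar G\cap\hat R$ in $\bar G$ is bounded. The core $A$ of $\bar G_1\cap\hat R$ in $\bar G$ is therefore abelian of bounded index. Fix a transversal $g_1,\dots,g_u$ of $A$ in $\bar G$; it is cheap. The group $C_0=\bigcap_i\hat R^{g_i}$ contains $A$, is normalised by $\bar G$, and has order at most $2^{cn}$.

If some $a\in A$ has more than $2^L$ conjugates in $C_0$, replace $C_0$ by the centraliser in $C_0$ of $\{a^{g_1},\dots,a^{g_u}\}$. The new group still contains $A$ and is normalised by $\bar G$. This process ends after at most $cn/L$ steps, so there are at most $2^{c^2n^2/L+o(n^2)}$ possibilities for its result $C_1$. We have $\Pr(A,C_1)\ge2^{-L}$.

Theorem~\ref{thm:almost}(ii) gives $T\trianglelefteq C_1$ and $B\le A$, both of bounded index, with $[T,B]$ of bounded order. Both are normalised by $A$. Intersecting their conjugates under the $g_i$, and then $B$ with $T$, we may assume that $\bar G$ normalises both and that $B\le T$. Let $N$ be the preimage of $[T,B]$ and let $C$ be the preimage of the centre of $T/[T,B]$. Put $G^+=GN$ and $F=GC$. Then $|G^+:G|$ is bounded, and so is $|F:C|$ because $B\le\bar C$. Finally, $T$, $N$, $C$, and $F$ are cheap, which leaves $2^{2c^2n^2/L+o(n^2)}$ triples.
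\end{proof}

\section{The growth rate over number fields}\label{s:K}

Let $c_K$ be the largest of the numbers $\frac14(\log m)/|K(\zeta_m):K|^2$ for $m\ge2$ and, if $\zeta_4\in K$, the number $9/16$. The maximum exists since these numbers tend to zero, and $c_K\ge1/4$.

\begin{thm}\label{thm:K}
For every number field $K$, we have $\kappa_K(n)=2^{(c_K+o(1))n^2}$.
\end{thm}

The upper bound rests on the first part of the next result. The other parts are needed in \S\ref{s:gap}.

\begin{prop}\label{prop:sec}
Let $Y$ be an abelian section of a finite subgroup of $\GL_n(K)$.
\begin{enumerate}
\item $\nm Y^2\le4c_Kn^2$.
\item If $K=\Q(\zeta_q)$ with $q\ge1$ odd, then $|Y_2|\le2^n$.
\item If $K=\Q$, then $(\log|Y_2|)^2+\frac32\nm{Y_{2'}}^2\le n^2$.
\end{enumerate}
\end{prop}

\subsection{Special case: $p$-groups}

\begin{lemma}\label{lem:p}
Let $P\ne1$ be a $p$-group with a faithful irreducible character $\chi$ of degree $f$ whose values lie in a number field $L$, and let $Y=P/P'$. Let $p^e$ be the number of $p$-power roots of unity in $L$ if $p$ is odd, and in $L(\zeta_4)$ if $p=2$.
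\begin{enumerate}
\item Let $p$ be odd or $\zeta_4\in L$. Then $|Y|\le p^{ef}$. Moreover, $\nm Y^2\le f^2\log p^e$ unless $p^e=4$ and $f>1$, in which case $\nm Y^2\le9f^2/4$.
\item Let $p=2$ and $\zeta_4\notin L$. Then $|Y|\le2^f$, or else $f>1$, $|Y|\le2^{(e+1)f/4}$, and $\nm Y^2\le f^2\max(1,e/4)$.
\end{enumerate}
In particular, if $p=2$, then $\log|Y|\le f\,|\Q(\chi):\Q|$.
\end{lemma}
\begin{proof}
Suppose that $P$ transitively permutes the $h>1$ factors of $Z^h$, where $Z$ is cyclic of order at most $p^e$, and that the kernel $B$ of this action lies in $Z^h$. The image of $B$ in $Y$ has rank at most $h$ and, by \eqref{eq:coinv}, order at most $p^{eh/p}$. Its index is at most $p^{h/p}$ by Theorem~\ref{thm:cited}(i). Hence
\begin{equation}\label{eq:mono}
|Y|\le p^{(e+1)h/p},\qquad\nm Y\le h\bigl(\sqrt{e/p}+1/p\bigr)\sqrt{\log p}.
\end{equation}

In (i), Roquette's theorem realises $P$ by monomial matrices whose non-zero entries are $p^e$th roots of unity. The case $f=1$ is clear. Otherwise, use \eqref{eq:mono} with $h=f$. The factor $\sqrt{e/p}+1/p$ equals $3/2$ if $p^e=4$, and it is at most $\sqrt e$ if $p$ is odd or $e\ge3$.

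In (ii), let $\theta$ be as in Roquette's theorem. If $\theta$ is linear, then its values are $\pm1$, and the previous argument with $e=1$ gives $|Y|\le2^f$. Otherwise, $P\le P_0\wr\Sym h$, where $h=f/2$ and $P_0$ has a cyclic subgroup $Z$ of index $2$ with $4\le|Z|\le2^e$. The elements of $P_0\setminus Z$ act on $Z$ as a power congruent to $-1$ modulo $4$. Put $B=P\cap Z^h$.

If $B\ne P\cap P_0^h$, then, by transitivity, $P\cap P_0^h$ induces such a power on each factor of $Z^h$. Filtering $B$ by coordinates gives $|B:[B,P]|\le2^h$. As $P/B$ embeds in $\Sym{2h}$, we obtain $|Y|\le2^f$. If $B=P\cap P_0^h$, then $h>1$ since $P$ is non-abelian, and \eqref{eq:mono} applies. This proves (ii) because $\sqrt{e/2}+1/2\le\max(2,\sqrt e)$.

For the last claim, take $L=\Q(\chi)$. Its degree is at least $2^{e-1}\ge e$ in (i), and at least $2^{e-2}\ge(e+1)/4$ in (ii).
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:sec} and Theorem~\ref{thm:K}}

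\begin{proof}[Proof of Proposition~\ref{prop:sec}]
We may write $Y$ as a quotient of a nilpotent group $C\le\GL_n(K)$. The quantity $\log|Y_2|$ and the square roots of the left-hand sides of (i) and (iii) are subadditive in extensions. By \eqref{eq:filt} and induction on $n$, we may assume that $C$ is irreducible. Let $\chi=\prod_p\chi_p$ be an irreducible complex constituent, of degree $f=\prod_pf_p$. Put $L=K(\chi)$ and $t=|L:K|$, so that $n\ge ft$.

For (i), let $L$ contain $2^am$ roots of unity, with $m$ odd. Then $\log(2^am)\le4c_Kt^2$. Lemma~\ref{lem:p} gives $\nm{Y_{2'}}^2\le(f/f_2)^2\log m$, so we are done if $\nm{Y_2}^2\le af^2$. Otherwise $f_2\ge2$, so that $\nm{Y_{2'}}^2\le\frac14f^2\log m$, and two cases remain.

In the first, $a=2$ and $\nm{Y_2}^2\le9f^2/4$. If $m>1$, then $\nm Y^2\le f^2\log(4m)$. If $m=1$, we use $9/4\le4c_Kt^2$, which holds because $\zeta_4\in K$ or $t\ge2$. In the second case, $\nm{Y_2}^2\le ef^2/4$ with $\zeta_{2^e}\in L(\zeta_4)$. Then $\nm Y^2\le\frac14f^2\log(2^em)\le f^2c_K(2t)^2$.

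Part (ii) follows from the last claim of Lemma~\ref{lem:p}, since $|K(\chi_2):K|=|\Q(\chi_2):\Q|$.

For (iii), by (ii) we may assume that $C_{2'}\ne1$. The values of the $\chi_p$ with $p$ odd generate a field $\Q(\zeta_m)$ with $m\ge3$ odd, and $n\ge f\,|\Q(\chi_2):\Q|\,\varphi(m)$. Thus $\log|Y_2|\le n/2$ and $\nm{Y_{2'}}^2\le n^2(\log m)/\varphi(m)^2\le2n^2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The upper bound follows from Theorem~\ref{thm:red}, \eqref{eq:triple}, \eqref{eq:birk}, and Proposition~\ref{prop:sec}(i).

For the lower bound, choose $P\le\GL_d(K)$ with $\nm{P/P'}^2=4c_Kd^2$. We may take either $\langle\zeta_m\rangle$ acting on $K(\zeta_m)$, or $\langle\zeta_4,\Dih8\rangle\le\GL_2(K)$, whose abelianisation is $\F_2^3$. Let $k=\lfloor n/d\rfloor$. Graphs of homomorphisms provide $|\End(P/P')|^{\lfloor k^2/4\rfloor}=2^{c_Kn^2-O(n)}$ subgroups of $(P/P')^k$, hence as many subgroups of $P^k\le\GL_n(K)$.

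A subgroup of $P^k$ conjugate to a given $G\le\GL_n(K)$ is the image of a $k$-tuple of homomorphisms $G\to P$. The kernel of each is the intersection of the kernels of at most $d$ irreducible summands of $K^n$, which leaves $O(n^d)$ choices. Thus at most $2^{O(n\log n)}$ of our subgroups lie in any one class.
\end{proof}

\section{Large central sections of rational groups}\label{s:gap}

From now on, $K=\Q$. We call four linear groups and their conjugates \textbf{basic}:
\[
\{\pm1\}\le\GL_1(\Q),\qquad\Dih8,\ \Dih{12}\le\GL_2(\Q),\qquad\Ex=\Dih8\otimes\Dih8\le\GL_4(\Q).
\]
Here $\Ex$ is the extraspecial group $2^{1+4}_+$. A basic group $P$ of degree $d$ is absolutely irreducible, contains $-1$, and has $P/P'\cong\F_2^d$. It has only one faithful irreducible character, so all its automorphisms are induced by $\GL_d(\Q)$. The group $\Out(P)$ acts faithfully on $P/P'$ and has order $1$, $2$, $2$, $72$, respectively.

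Let $D=\prod D_i$ be a direct product of basic groups, its \textbf{blocks}, acting on the direct sum of their spaces. A group between $D'$ and $D$ is \textbf{standard}. The \textbf{defect} of $G\le\GL_n(\Q)$ is the least codimension of an invariant subspace on which $G$ induces a standard group; the zero subspace is allowed.

A \textbf{central section} of $G$ will mean an elementary abelian $2$-group $H/M$, where $M\le H$ are normal in $G$ and $[H,G]\le M$.

\begin{prop}\label{prop:gap}
There is $\delta>0$ with the following property. Let $H/M$ be a central section of rank $r$ of an irreducible group $G\le\GL_d(\Q)$. Then $r\le(1-\delta)d$, or $G=H$ is basic.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:cited}(iii), there is $d_1\ge4$ such that irreducible groups of degree $d>d_1$ need at most $d/2$ generators. Let $\delta\le1/d_1$. We use induction on $d$. Note that $r\le d$ by Proposition~\ref{prop:sec}(ii).

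\emph{Reducible $H$.} By Clifford's theorem, the constituents of $H$ are all similar. If they are not basic, then \eqref{eq:filt} and induction give $r\le(1-\delta)d$ and also $r\le d-2$. Suppose that they are basic. If the irreducible $H$-modules in $\Q^d$ have multiplicity greater than one, then $H$ has a faithful representation of degree at most $d/2$, and $r\le d/2$. Otherwise, $G$ normalises the direct product $D\ge H$ of the constituents and permutes its blocks transitively. Apply \eqref{eq:coinv} to $D/D'$, of order $2^d$, and to $(D')_2$, of order at most $2^{d/2}$. We obtain $r\le d/2+d/4$, with equality only if $H\cap D'\not\le M$.

\emph{Irreducible $H$.} By the choice of $\delta$, we may assume that $r=d$. It suffices to show that $H$ is basic. Indeed, then $M=H'$ and $G$ induces inner automorphisms on $H$, so $G\le\pm H=H$.

Suppose first that $H$ is a $2$-group. For $d\le2$ the claim is clear, so let $d>2$. A primitive $2$-group has only cyclic abelian normal subgroups and is thus $2$-generated. Hence $H$ is imprimitive, and a subgroup $H_0$ of index $2$ preserves a decomposition $V_1\oplus V_2$ into $H_0$-irreducible subspaces. Since $r=d$, we have $M=\Phi(H)\le H_0$. We apply the reducible case to the central section $H_0/M$ of $H$, which has rank $d-1$. It shows that $d=4$, that $H_0$ is subdirect in $D=\Dih8\times\Dih8$, and that $H_0\cap D'\not\le M$.

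Now $1\ne H_0'\le M\cap D'$. It follows that $D'\le H_0$ and $H_0'=\{\pm1\}$. An element of $H_0$ which is scalar on $V_1$ is therefore central in $H_0$, and so lies in $D'$. Thus $|H_0|=16$, $|H|=32$, and $|\Phi(H)|=2$. The centre of $H$ is cyclic, so it has order at most $4$, and its index is a square. Hence $H$ is extraspecial. Having a faithful rational representation of degree $4$, it is $\Ex$.

Suppose next that $H$ is not a $2$-group, and let $S$ be a Sylow $2$-subgroup. As $|S:\Phi(S)|\le2^d$, we have $S\cap M=\Phi(S)$. By Tate's theorem \cite[IV.4.7]{Hup}, $M$ has a normal $2$-complement, which is non-trivial and, being of odd order, solvable. So $H$ has a non-trivial elementary abelian normal $q$-subgroup for an odd prime $q$. Let this subgroup have $b$ homogeneous components, each of dimension $a$ over $\Q(\zeta_q)$. Then $H\le\Gamma\mathrm L_a(\Q(\zeta_q))\wr\Sym b$.

The linear part, the field automorphisms, and the permutations contribute at most $ab$, $b$, and $b/2$ to $r$, by Proposition~\ref{prop:sec}(ii) and Theorem~\ref{thm:cited}(i). Hence $(q-1)ab\le ab+3b/2$, which forces $q=3$ and $a=1$. Up to conjugacy, $H\le\Dih{12}\wr\Sym b$. If $b>1$, then \eqref{eq:coinv} gives $r\le b+b/2<d$. Therefore $b=1$ and $H=\Dih{12}$.
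\end{proof}

We fix such a $\delta$ with $\delta<10^{-5}$.

\begin{cor}\label{cor:gap}
Let $H/M$ be a central section of rank $r$ of $G\le\GL_n(\Q)$. There is an invariant subspace $U$ on which $G$ and $H$ induce the same direct product of basic groups and such that $r\le(1-\delta)n+\delta\dim U$.
\end{cor}
\begin{proof}
In \eqref{eq:filt}, let $U$ be the sum of those $V_j$ for which $H_{(j)}$ is basic and equal to the $j$th constituent of $G$. Then $H$ induces the full product of these constituents. Apply Proposition~\ref{prop:gap} to the other factors.
\end{proof}

\begin{prop}\label{prop:stab}
Let $\eta>0$ be sufficiently small and let $n$ be large. Let $N\le C$ be normal in $F\le\GL_n(\Q)$, and suppose that $Y=C/N$ is abelian with more than $2^{(1-\eta)n^2/4}$ $F$-invariant subgroups. Then every group between $N$ and $F$ has defect $O(\eta n)$.
\end{prop}
\begin{proof}
By \eqref{eq:birk}, $\nm Y^2\ge(1-2\eta)n^2$. As $\nm{Y_2}\le\log|Y_2|$, Proposition~\ref{prop:sec}(iii) gives $\nm{Y_{2'}}^2\le4\eta n^2$. Let $X=Y_2/2Y_2$ have dimension $r$. Then $(1-6\eta)n^2\le\nm{Y_2}^2\le rn$, so $r\ge(1-6\eta)n$ and $|2Y_2|\le2^{6\eta n}$. A subgroup of $Y$ is thus determined by its image in $X$ up to $2^{O(\eta n^2)}$ choices. Hence $X$ has at least $2^{(1-O(\eta))n^2/4}$ invariant subspaces.

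By the remark after \eqref{eq:birk}, each element of the algebra spanned by $F$ in $\End X$ has an eigenspace of codimension at most $\rho=O(\eta n)$. We may assume that $3\rho<r$. The eigenvalue is then unique and lies in $\F_2$. It follows that the elements of rank at most $\rho$ form an ideal $\mathfrak a$, and that $\mathfrak a$ contains $g-1$ for every $g\in F$.

We next use a variant of an argument of Flanders \cite{Fla}. Put $X_0=X$ and $I_0=0$. As long as some $a_i\in\mathfrak a$ induces a map $X_{i-1}\to X/I_{i-1}$ of rank $t_i>0$, let $X_i$ be its kernel and $I_i/I_{i-1}$ its image. Suppose that $b\in\mathfrak a$ induces a map $X_i\to X/I_i$ of rank $u$. Choose a non-singular $u\times u$ submatrix of that map, and border it by the $t_i$ rows and columns on which $a_i$ is invertible. The Schur complements for $b$ and $b+a_i$ differ by an invertible $t_i\times t_i$ matrix. Hence one of $b$, $b+a_i$ induces a map $X_{i-1}\to X/I_{i-1}$ of rank at least $u+t_i/2$. By descending induction, $\sum t_i\le2\rho$.

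Let $I$ be the last $I_i$. Then $X^*=\{x:\mathfrak ax\subseteq I\}$ is a submodule of codimension at most $2\rho$, and $\dim\mathfrak aX^*\le2\rho$. Thus $X^*/\mathfrak aX^*$ is a central section of $F$, lying within $C$, of rank $(1-O(\eta))n$. By Corollary~\ref{cor:gap}, $C$ and $F$ induce the same product $D$ of basic groups on a subspace of codimension $O(\eta n)$. Since $C'\le N$, every group between $N$ and $F$ induces a group between $D'$ and $D$ there.
\end{proof}

\section{Counting geometric crystal classes}\label{s:Q}

\begin{thm}\label{thm:Q}
Let $s_n$ be the number of subspaces of $\F_2^n$, and let $a_n$ be the coefficient of $x^n$ in $\exp(x+x^2+x^4/72)$. Then $\kappa_\Q(n)\sim s_na_n$.
\end{thm}

We will show that the standard groups supply the main term and that groups of positive defect are negligible.

\subsection{Standard groups}

Let $D$ be a product of basic groups of total degree $g$, and identify $D/D'$ with $\F_2^g$. Write $G_W$ for the preimage of a subspace $W$. The normaliser of $D$ in $\GL_g(\Q)$ induces on $\F_2^g$ the group $\Gamma_D=\prod_P\Out(P)\wr\Sym{m_P}$, where $m_P$ is the number of blocks of type $P$. Summing over the conjugacy classes of groups $D$, we obtain
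\begin{equation}\label{eq:mass}
\sum_D|\Gamma_D|^{-1}=a_g.
\end{equation}
All estimates below are uniform in $D$.

\begin{lemma}\label{lem:orb}
The number of orbits of $\Gamma_D$ on an invariant set $\mathcal W$ of subspaces is at most $\bigl(|\mathcal W|+o(2^{g^2/8})|\mathcal W|^{1/2}\bigr)/|\Gamma_D|$.
\end{lemma}
\begin{proof}
As in the enumeration of codes \cite{Wil}, we count fixed points. Let $\sigma\in\Gamma_D$, let $\sigma-1$ have rank $t\ge1$, and let $\sigma$ fix $\phi(\sigma)$ subspaces. Then $\sigma$ acts non-trivially on at most $2t$ blocks, so there are $g^{O(t)}$ such $\sigma$.

If $W$ is fixed and $U=(\sigma-1)W$, then $U\le W\le(\sigma-1)^{-1}U$. Hence $\phi(\sigma)\le s_ts_{g-t}\le64\cdot2^{g^2/4-t(g-t)/2}$. If $t>g/2$, then all eigenspaces of $\sigma$ have dimension at most $g/2$, and $\phi(\sigma)\le2^{g^2/8+3g}$. In both cases, $\phi(\sigma)\le2^{g^2/4-tg/10}$ for large $g$. Thus $\sum_{\sigma\ne1}\phi(\sigma)^{1/2}=o(2^{g^2/8})$. As $\sigma$ fixes at most $(\phi(\sigma)|\mathcal W|)^{1/2}$ members of $\mathcal W$, the orbit-counting lemma completes the proof.
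\end{proof}

Each block of type $\Dih8$ or $\Ex$ defines an alternating form on $\F_2^g$ through commutators. Each block of type $\Dih{12}$ defines a linear form through the action on its derived subgroup. We call a set of $w$ blocks \textbf{degenerate} for $W$ if one of the following holds.
\begin{itemize}
\item All have type $\Dih8$ or $\Ex$, and the sum of their forms has rank at most $w/20$ on $W$.
\item All have type $\Dih{12}$, and their forms span a subspace of $W^*$ of dimension at most $w/20$.
\end{itemize}
Let $e(W)\ge0$ be the largest size of a degenerate set. It is constant on $\Gamma_D$-orbits.

\begin{lemma}\label{lem:deg}
For large $g$ and all $e\ge1$, at most $2^{g^2/4-eg/200}$ subspaces $W$ have $e(W)\ge e$.
\end{lemma}
\begin{proof}
We may assume that $e\le g/2$. Only $O(2^{g^2/4-g^2/100})$ subspaces have dimension outside $[0.4g,0.6g]$. For $k$ in this interval, let $W$ be spanned by $k$ random vectors. They are independent with probability at least $1/4$, in which case $W$ is uniformly distributed. Recall that a random $a\times b$ matrix over $\F_2$ has rank at most $r\le\min(a,b)$ with probability at most $4\cdot2^{-(a-r)(b-r)}$.

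Fix $w\le g/2$ blocks of types $\Dih8$ and $\Ex$. The sum of their forms has rank at least $2w$. Modulo its radical, the first $\lfloor k/2\rfloor$ vectors span a space of dimension greater than $w/10$, except with probability at most $4\cdot2^{-gw/4}$. Pairing a basis of this space with the other vectors gives a random matrix. Its rank exceeds $w/20$ except with probability at most $4\cdot2^{-gw/120}$. For $w$ blocks of type $\Dih{12}$, the values of the forms on our vectors make up a random $w\times k$ matrix, and the last bound holds again. Now sum over $k$, over $w\ge e$, and over the at most $g^w$ sets of size $w$.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $M\trianglelefteq G_W$ have index at most $2^s$. The blocks $D_i$ with $D_i'\not\le M$ have total degree at most $10\max(e(W),20s)$. The blocks with $D_i'\not\le G_W'$ have total degree at most $10e(W)$.
\end{lemma}
\begin{proof}
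Call $D_i$ exceptional if $D_i'\not\le M$. By averaging, some character of $(D')_2$ which is trivial on $(D')_2\cap M$ is non-trivial on at least half of the exceptional blocks of types $\Dih8$ and $\Ex$. Consider the sum of the forms of the blocks on which it is non-trivial. Its radical in $W$ contains the image of $M$, so its rank on $W$ is at most $s$. Hence there are at most $2\max(e(W),20s)$ exceptional blocks of these types.

An exceptional block of type $\Dih{12}$ gives a normal subgroup of order $3$ in $G_W/M$, on which $W$ acts through the form of the block. By the Jordan--H\"older theorem, at most $s$ different elements of $W^*$ arise in this way. So there are at most $\max(e(W),20s)$ such blocks, and the first claim follows.

For $M=G_W'$, all the forms just considered vanish on $W$, and the same argument applies with $s=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}

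Differentiating the generating function gives $na_n\ge a_{n-1}$. Thus $a_{n-y}\le n^ya_n$, and in particular $a_n\ge n^{-n}$. Hence any family of at most $2^{(1/4-\beta)n^2}$ classes, with $\beta>0$ fixed, is negligible.

\paragraph{Defect zero.}
By Lemma~\ref{lem:orb} and \eqref{eq:mass}, there are at most $(1+o(1))s_na_n$ classes of standard groups. Call $W$ regular if $G_W$ projects onto each block and onto each product of two blocks of degree one. Every other subspace lies in one of $O(n^2)$ hyperplanes, so there are $(1-o(1))s_n$ regular subspaces. For regular $W$, the irreducible summands for $G_W$ are pairwise non-isomorphic, and $D$ is the product of the constituents. Two such groups are therefore conjugate only if they come from the same class of $D$ and the same $\Gamma_D$-orbit. This gives at least $(1-o(1))s_na_n$ classes.

\paragraph{Describing a group of defect $y$.}
Let $G$ have defect $y\ge1$ and put $g=n-y$. Up to conjugacy, $G$ is a subdirect product of some $G_W\le\GL_g(\Q)$ and some $B\le\GL_y(\Q)$. Let $B_0\trianglelefteq B$ be the kernel of $G\to G_W$, and let $Q=B/B_0$. By Goursat's lemma, $G$ is determined by $D$, $W$, $B$, $B_0$, and an epimorphism $G_W\to Q$. We need only one $W$ from each $\Gamma_D$-orbit and one $B$ from each class.

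The group $Q$ is solvable. The largest solvable quotient of $B$ is the image of a solvable subgroup, so it has order $2^{O(y)}$ by \eqref{eq:solv}. With Theorem~\ref{thm:K}, this leaves $2^{O(y^2)}$ pairs $(B,B_0)$. As $G_W$ has $O(n)$ generators,
\begin{equation}\label{eq:crude}
\text{each pair $(D,W)$ gives rise to at most $2^{O(yn)}$ classes.}
\end{equation}

\paragraph{Small defect.}
Let $1\le y\le\varepsilon n$, where $\varepsilon>0$ is a small constant depending on $\delta$. Put $k=\dim W$ and $e=e(W)$. There are $O(2^{n^2/4-\delta^2n^2/64})$ subspaces with $k>(\frac12+\frac\delta8)n$. By \eqref{eq:crude}, they contribute negligibly, so assume that $k\le(\frac12+\frac\delta8)n$.

Let $H/B_0$ be the largest elementary abelian $2$-subgroup of the centre of $Q$, and let $z$ be its rank. We claim that
\begin{equation}\label{eq:z}
z\le(1-\delta)y+10\delta e.
\end{equation}
By Corollary~\ref{cor:gap}, $z\le(1-\delta)y+\delta\dim U$, where $B$ and $H$ induce the same product $\tilde D$ of basic groups on $U$. The group induced by $G$ on $\Q^g\oplus U$ lies in $D\times\tilde D$. It contains $1\times\tilde D'$ because $H'\le B_0$, and hence it contains $G_W'\times\tilde D'$. Discard the blocks $D_i$ with $D_i'\not\le G_W'$. By Lemma~\ref{lem:quot}, $G$ induces a standard group on a subspace of codimension at most $y-\dim U+10e$. Since $G$ has defect $y$, we obtain $\dim U\le10e$, proving \eqref{eq:z}.

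We now count epimorphisms $G_W\to Q$. By Lemma~\ref{lem:quot}, each of them kills $D_i'$ for all blocks outside a set $S$ of size $O(y+e)$. There are $n^{O(y+e)}$ choices for $S$. In $G_W/\prod_{i\notin S}D_i'$, the kernel of the projection to $\prod_{i\in S}D_i$ is central and elementary abelian, of rank at most $k$ and index at most $32^{|S|}$. An epimorphism maps this kernel into $H/B_0$. The number of epimorphisms is therefore at most
\[
2^{kz+O((y+e)(y+\log n))}.
\]

By Lemmas~\ref{lem:orb} and~\ref{lem:deg}, $O(2^{g^2/4-eg/400}/|\Gamma_D|)$ orbits of subspaces have $e(W)=e$. Moreover, $g\ge n/2$, and \eqref{eq:z} gives
\[
\frac{g^2}4+kz\le\frac{n^2}4-\frac{3\delta}8yn+10\delta en+\frac{y^2}4.
\]
Using \eqref{eq:mass} and $a_g\le n^ya_n$, the number of classes under consideration with given $y$ and $e$ is at most
\[
a_n2^{n^2/4}\cdot2^{-3\delta yn/8-en/1000+O((y+e)(y+\log n))}
\le a_n2^{n^2/4}\cdot2^{-\delta(y+e)n/4},
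\]
provided that $\varepsilon$ is small and $n$ is large. The sum over $y\ge1$ and $e\ge0$ is $o(s_na_n)$.

\paragraph{Large defect.}
It remains to treat groups $G$ of defect greater than $\varepsilon n$. Choose $\eta>0$ small in terms of $\varepsilon$, and apply Theorem~\ref{thm:red} with $\eta/8$ in place of $\varepsilon$. By \eqref{eq:triple}, the triples with at most $2^{(1-\eta)n^2/4}$ invariant subgroups contribute negligibly. For the other triples, Proposition~\ref{prop:stab} shows that $G$ has index at most $t$ in a group $G^+$ of defect $O(\eta n)$. Let $G_W$ be the corresponding standard group induced by $G^+$.

The core of $G$ in $G^+$ maps to a normal subgroup of $G_W$ of index at most $t!$. If $e(W)\le\varepsilon n/20$, then Lemma~\ref{lem:quot} shows that $G$ has defect at most $O(\eta n)+\varepsilon n/2\le\varepsilon n$ for large $n$, a contradiction. So $e(W)>\varepsilon n/20$. By Lemma~\ref{lem:deg} and \eqref{eq:crude}, there are at most
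\[
2^{n^2/4-\varepsilon n^2/8000+O(\eta n^2)}
\]
classes of such groups $G^+$. Each has $2^{o(n^2)}$ subgroups of index at most $t$. This contribution is negligible too, and Theorem~\ref{thm:Q} follows.\qed

\section{Applications}

\subsection{Typical crystal classes}

\begin{cor}\label{cor:typical}
A proportion $1-o(1)$ of the classes of finite subgroups of $\GL_n(\Q)$ consists of standard groups which have $(\frac14-o(1))n$ constituents of type $\Ex$ and at least one of type $\Dih{12}$. In particular, almost all of these groups are metabelian of exponent $12$, and almost none is nilpotent.
\end{cor}
\begin{proof}
By the proof of Theorem~\ref{thm:Q}, almost all classes come from regular subspaces, and each $D$ contributes $(1+o(1))s_n/|\Gamma_D|$ of them. The products with $a$, $b$, $h$ blocks of degrees $1$, $2$, $4$ have total weight $\sum|\Gamma_D|^{-1}=1/(a!\,b!\,h!\,72^h)$. Replacing four blocks of degree $1$, or two of degree $2$, by one of degree $4$ multiplies this weight by
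\[
\frac{a(a-1)(a-2)(a-3)}{72(h+1)}\qquad\text{or}\qquad\frac{b(b-1)}{72(h+1)}.
\]
Hence the types with $\max(a,b)>n^{2/3}$ are negligible, and $h\sim n/4$ for the others. Reversing the second replacement then shows that $b<n^{1/3}$ is negligible. For given $b$, a proportion $2^{-b}$ of the weight has no block $\Dih{12}$.
\end{proof}

\subsection{Cyclotomic and quadratic fields}

\begin{cor}\
\begin{enumerate}
\item Let $K=\Q(\zeta_r)$ with $r$ even. Then $c_K=\frac14\log r$ if $r\ne4$, whereas $c_{\Q(\sqrt{-1})}=\frac9{16}$.
\item If $K$ is a quadratic field other than $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, then $c_K=\frac14$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $t=|K(\zeta_m):K|$. We show that the values $t\ge2$ may be ignored, using $u\le2\varphi(u)^2$ for $u\ge1$. In (i), we may take $m=ru$. Then $\varphi(u)\le t$, so $\log m\le\log r+\log(2t^2)\le t^2\log r$. In (ii), $\varphi(m)\le2t$. Thus $m\le12$ if $t=2$ and $m\le8t^2$ in general, so $\log m\le t^2$. Finally, among the multiples $r$ of $4$, only $r=4$ has $\frac14\log r<\frac9{16}$.
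\end{proof}

\end{document}
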